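\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{{\underline{e}}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cyc}{cyc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Canonical wheel integrals, periodic continued fractions and zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Brown and Schnetz that the canonical integral of the wheel with an odd number $n$ of spokes is $n\binom{2n}{n}\zeta(n)$. A periodic continued fraction in the edge variables turns the domain of integration into a cone over a product of two simplices. On this cone the integrand depends only on the height, and the integral can be done term by term.
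\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and let $W_n$ be the wheel graph with $n$ spokes. Its rim edges carry variables $x_1,\ldots,x_n$ and its spokes carry variables $x_{n+1},\ldots,x_{2n}$. In the cycle basis formed by the $n$ triangular faces, the graph Laplacian of $W_n$ is
\begin{equation}\label{Lambdadef}
\Lambda=\sum_{i=1}^n\Big(x_i\,\eee_i\eee_i^T+x_{n+i}\,(\eee_i-\eee_{i+1})(\eee_i-\eee_{i+1})^T\Big)\ ,
\end{equation}
where $\eee_1,\ldots,\eee_n$ is the standard basis of $\RR^n$ and $\eee_{n+1}=\eee_1$. This matrix is positive definite when all $x_e>0$. The \emph{canonical integral} of the wheel is
\begin{equation}\label{Idef}
I_{W_n}(\omega^{2n-1})=\int_{\sigma_{W_n}}\omega_\Lambda^{2n-1}\ ,\qquad
\omega_\Lambda^{2n-1}=\tr\big((\Lambda^{-1}\dd\Lambda)^{2n-1}\big)\ ,
\end{equation}
where $\sigma_{W_n}\subset\PP^{2n-1}(\RR)$ is the simplex $\{x_e\geq0\}$. The integrand is a projective form,\footnote{Multiplying $\Lambda$ by a function adds a scalar one-form to $\theta=\Lambda^{-1}\dd\Lambda$. This does not change $\theta^2$, and $\tr\theta^{2n-2}=0$ by cyclicity of the trace.} so we may identify the interior of $\sigma_{W_n}$ with the region
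\[
\sigma^\circ=\{x_1,\ldots,x_{2n-1}>0,\ x_{2n}=1\}\ .
\]
As in \cite{BS24}, the orientation is the one which makes the integral non-negative. The purpose of this paper is to give a direct proof of the main theorem of Brown and Schnetz \cite[Theorem 1]{BS24}.

\begin{thm}\label{thm: main}
Let $n\geq3$ be odd. The integral \eqref{Idef} converges absolutely, and
\[
I_{W_n}(\omega^{2n-1})=n\binom{2n}{n}\zeta(n)\ .
\]
\end{thm}

We refer to \cite{BS24} for the consequences of this formula. They include the non-vanishing of the wheel classes in graph homology and in the locally finite homology of $\GL_n(\ZZ)$.

\subsection{Discussion of the wheel integrand}\label{sect: discussion}
List the rim variables alternately with the reciprocals of the spoke variables:
\begin{equation}\label{zdef}
z_{2i-1}=x_i\ ,\qquad z_{2i}=1/x_{n+i}\qquad(1\leq i\leq n)\ ,
\end{equation}
and extend by $z_{k+2n}=z_k$. We shall see that there is exactly one positive $2n$-periodic sequence $(t_k)$ satisfying
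\begin{equation}\label{tdef}
t_k=\frac{1}{z_k+t_{k+1}}\qquad(k\in\ZZ)\ .
\end{equation}
One may think of $t_k$ as the periodic continued fraction $[0;z_k,z_{k+1},\ldots]$. Set
\begin{equation}\label{sdef}
s_k=-\log(t_kt_{k+1})\ ,\qquad q=e^{-\ell}=t_1t_2\cdots t_{2n}\ .
\end{equation}
Then $(s_1,\ldots,s_{2n})$ lies in the cone
\[
C_n=\{s\in\RR_{>0}^{2n}:\ s_1+s_3+\ldots+s_{2n-1}=s_2+s_4+\ldots+s_{2n}\}\ ,
\]
and both sums are equal to $\ell$. In particular $0<q<1$.

\begin{thm}\label{thm: integrand}
Let $n\geq3$ be odd. The map $x\mapsto s$ is a diffeomorphism from $\sigma^\circ$ to $C_n$, and
\begin{equation}\label{integrand}
\omega_\Lambda^{2n-1}=2(2n-1)\Big(\sum_{r\geq1}r^{n-1}e^{-r\ell}\Big)\,\dd s_1\wedge\ldots\wedge\dd s_{2n-1}\ .
\end{equation}
\end{thm}

The slices of $C_n$ on which $\ell$ is constant are products of two simplices. Theorem \ref{thm: main} therefore reduces to Euler's integral for the factorial.

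\subsection{Earlier proofs}
Canonical integrals were introduced, and shown to converge, by Brown \cite{Bro21}. We know of three proofs of Theorem \ref{thm: main}.

The original proof \cite{BS24} rests on a formula for $(B\Omega)^{2n-1}$ for generic matrices of functions $B$ and one-forms $\Omega$, and on an identity between antisymmetrised permanents and determinants. These express \eqref{Idef} through Feynman periods in various dimensions, whose values come from the theory of graphical functions \cite{BS22}.

Portner \cite[Theorem 1.1]{Por26} showed that primitive canonical integrals agree with the configuration space integrals of Rossi and Willwacher \cite{RW14}. Together with the evaluation of the latter for wheels (see \cite{Por23}), this gives a second proof.

Rojas \cite{Roj26} identified primitive canonical integrals with values of Goncharov's Grassmannian $n$-logarithm. He deduced Theorem \ref{thm: main} from Goncharov's evaluation of that function on special configurations \cite[Theorem 4.5]{Gon05}.

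Each of these proofs first establishes a general theorem and then appeals to a separate evaluation of another integral. The general theorems apply to all graphs with $n$ loops and $2n$ edges, and we do not recover them. For wheels, however, both stages can be bypassed. The proof below uses only linear algebra, calculus and one counting argument. It does not depend on any of the works cited, even for convergence.

\subsection{Strategy of proof and contents}
There are three steps.
\begin{enumerate}
\item Since $\dd\Lambda$ is a sum of rank one terms, the integrand is an antisymmetrised cyclic product. Section \ref{sect: cyc} states a formula which factorises such products for matrices of a particular shape. Its proof, in Section \ref{sect: proofid}, imitates the usual evaluation of the Vandermonde determinant. The constant factor is a signed Eulerian polynomial, as computed by D\'esarm\'enien and Foata \cite{DF92}.
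\item In Section \ref{sect: coords} we construct the coordinates $s_k$ and compute their Jacobian. The continued fraction \eqref{tdef} is the classical one of Stieltjes and Cauer, which gives the resistance of a ladder network.
\item In Section \ref{sect: wheel} we show that $\Lambda^{-1}$ has the shape required in (1), and deduce Theorems \ref{thm: integrand} and \ref{thm: main}. The inverse is written in terms of two quasi-periodic solutions of a three-term recurrence. This is a standard device in the theory of periodic Jacobi matrices, see \cite{Tes00}.
\end{enumerate}
Throughout, $N=2n-1$, and $\Sigma_N$ is the symmetric group on $\{1,\ldots,N\}$.

\section{Antisymmetrised cyclic products}\label{sect: cyc}

\subsection{Notation}
\begin{defn}
For an $N\times N$ matrix $K$, let
\[
\cyc(K)=\sum_{\pi\in\Sigma_N}\sgn(\pi)\,K_{\pi_1\pi_2}K_{\pi_2\pi_3}\cdots K_{\pi_N\pi_1}\ .
\]
\end{defn}
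This polynomial is homogeneous of degree $N$ and does not involve the diagonal entries of $K$. It arises from the following well-known expansion (compare \cite{Bro21}).

\begin{lem}\label{lem: trace}
Let $B$ be an $n\times n$ matrix and $\xi_1,\ldots,\xi_N$ column vectors, all of whose entries are functions. Let $\Omega=\sum_k\xi_k\xi_k^T\eta_k$, where $\eta_1,\ldots,\eta_N$ are one-forms. Then
\[
\tr\big((B\Omega)^N\big)=\cyc\big((\xi_j^TB\xi_k)_{j,k}\big)\;\eta_1\wedge\ldots\wedge\eta_N\ .
\]
\end{lem}
\begin{proof}
Multiply out $(B\Omega)^N$. Terms with a repeated $\eta_k$ vanish. The others are indexed by $\pi\in\Sigma_N$ and have trace
$(\xi_{\pi_1}^TB\xi_{\pi_2})\cdots(\xi_{\pi_N}^TB\xi_{\pi_1})\,\eta_{\pi_1}\wedge\ldots\wedge\eta_{\pi_N}$.
\end{proof}

\subsection{Statement of the product formula}

\begin{prop}\label{prop: product}
Let $n\geq3$ be odd, $0<q<1$, and $U_1,V_1,\ldots,U_N,V_N\in\RR$. Suppose that $K$ is symmetric, with
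\[
K_{jk}=V_jU_k+q\,U_jV_k\qquad\text{for }1\leq j<k\leq N\ .
\]
Then
\begin{equation}\label{product}
\cyc(K)=c\cdot(U_NV_1-q^2U_1V_N)\prod_{k=1}^{N-1}(U_kV_{k+1}-U_{k+1}V_k)\ ,
\end{equation}
where
\begin{equation}\label{cvalue}
c=\frac{2N(1-q)^N}{1-q^2}\sum_{r\geq1}r^{n-1}q^r\ .
\end{equation}
\end{prop}
We prove this in Section \ref{sect: proofid}, which can be read independently of Sections \ref{sect: coords} and \ref{sect: wheel}.

\section{Coordinates on the wheel simplex}\label{sect: coords}

\begin{lem}\label{lem: coords}
Let $n\geq3$.

(i). For every $z\in\RR_{>0}^{2n}$, Equation \eqref{tdef} has a unique positive $2n$-periodic solution.

(ii). The map $x\mapsto s$ is a diffeomorphism from $\sigma^\circ$ to $C_n$, and on $\sigma^\circ$
\begin{equation}\label{jacobian}
\dd z_1\wedge\ldots\wedge\dd z_N=\frac{1-q^2}{q}\,\dd s_1\wedge\ldots\wedge\dd s_N\ .
\end{equation}
\end{lem}
\begin{proof}
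$(i)$. Such solutions correspond to the positive fixed points $t_1$ of $\phi_1\circ\ldots\circ\phi_{2n}$, where $\phi_k(t)=1/(z_k+t)$. This composition has the form $t\mapsto(\alpha t+\beta)/(\gamma t+\delta)$ with $\alpha,\beta,\gamma,\delta>0$. The equation $\gamma t^2+(\delta-\alpha)t-\beta=0$ has exactly one positive root, since the product of its roots is negative.

$(ii)$. By $(i)$, the formula $z_k=t_k^{-1}-t_{k+1}$, with indices modulo $2n$, defines a bijection from $\{t\in\RR^{2n}_{>0}:t_kt_{k+1}<1\text{ for all }k\}$ to $\RR_{>0}^{2n}$. Its Jacobian matrix is cyclic bidiagonal, with determinant $q^{-2}-1>0$. It is therefore a diffeomorphism, and
\begin{equation}\label{dzdt}
\dd z_1\wedge\ldots\wedge\dd z_{2n}=\frac{1-q^2}{q}\,\dd\log t_1\wedge\ldots\wedge\dd\log t_{2n}\ .
\end{equation}
In particular $x\mapsto s$ is smooth. To invert it on $\sigma^\circ$, note that
\begin{equation}\label{lastz}
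z_{2n}t_{2n}=1-e^{-s_{2n}}\ .
\end{equation}
Given $s\in C_n$, the condition $z_{2n}=1$ thus determines $t_{2n}>0$, and the equations $t_kt_{k+1}=e^{-s_k}$ for $k=N,\ldots,1$ determine $t_N,\ldots,t_1>0$ in turn. The remaining equation $t_{2n}t_1=e^{-s_{2n}}$ follows from these and the linear relation which defines $C_n$. This gives a smooth inverse.

It remains to prove \eqref{jacobian}, and for this we let $z_{2n}$ vary again. Since $s_{2n}$ is a linear combination of $s_1,\ldots,s_N$, Equations \eqref{lastz} and \eqref{sdef} give
\begin{align*}
\dd s_1\wedge\ldots\wedge\dd s_N\wedge\dd\log z_{2n}
&=-\,\dd s_1\wedge\ldots\wedge\dd s_N\wedge\dd\log t_{2n}\\
&=\dd\log t_1\wedge\ldots\wedge\dd\log t_{2n}\ .
\end{align*}
Substitute this into \eqref{dzdt}, contract with $\partial/\partial z_{2n}$, and restrict to $z_{2n}=1$.
\end{proof}

\section{The invariant form of a wheel and proof of the main theorem}\label{sect: wheel}

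\subsection{The inverse of the Laplacian}
Fix a point of $\sigma^\circ$. For $i\in\ZZ$ let $a_i=z_{2i-1}$ and $b_i=1/z_{2i}$. These are the rim and spoke variables, repeated with period $n$, and $b_n=1$. Consider the operator $L$ on real sequences $f=(f_i)_{i\in\ZZ}$ given by
\[
(Lf)_i=a_if_i+b_i(f_i-f_{i+1})-b_{i-1}(f_{i-1}-f_i)\ .
\]
By \eqref{Lambdadef}, its restriction to $n$-periodic sequences has matrix $\Lambda$.

\begin{lem}\label{lem: uv}
There are sequences $u,v$ with $Lu=Lv=0$ such that, for all $i\in\ZZ$,
\begin{equation}\label{uv}
u_{i+n}=q\,u_i\ ,\qquad v_{i+n}=q^{-1}v_i\ ,\qquad b_i(u_iv_{i+1}-u_{i+1}v_i)=1\ .
\end{equation}
\end{lem}
\begin{proof}
Define $w_k>0$ for $k\in\ZZ$ by $w_0=1$ and $w_k=t_kw_{k-1}$. Then $w_{k+2n}=qw_k$, and \eqref{tdef} becomes $w_{k-1}-w_{k+1}=z_kw_k$. Put $u_i=w_{2i-1}$. The case $k=2i$ says that $b_i(u_i-u_{i+1})=w_{2i}$, and the case $k=2i-1$ then says that $(Lu)_i=0$.

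The kernel of $L$ is two-dimensional. The Wronskian $[f,g]_i=b_i(f_ig_{i+1}-f_{i+1}g_i)$ is a non-zero alternating form on it, and is independent of $i$ because
\[
[f,g]_{i-1}-[f,g]_i=f_i(Lg)_i-g_i(Lf)_i\ .
\]
Translation by $n$ acts on $\ker L$ and preserves this form, so it has determinant $1$. As $u$ is an eigenvector with eigenvalue $q$, there is an eigenvector $v$ with eigenvalue $q^{-1}\neq q$. Scale it so that $[u,v]_i=1$.
\end{proof}

\begin{lem}\label{lem: inverse}
For $1\leq i\leq j\leq n$,
\begin{equation}\label{inverse}
(\Lambda^{-1})_{ij}=\frac{v_iu_j+q\,u_iv_j}{1-q}\ .
\end{equation}
\end{lem}
\begin{proof}
Fix $i$, and let $g_j$ be the right-hand side of \eqref{inverse} for all $j\in\ZZ$. Then $Lg=0$, and $g_{i+n}=g_i$ by \eqref{uv}. Hence there is an $n$-periodic sequence $f$ with $f_j=g_j$ for $i\leq j\leq i+n$. It satisfies $(Lf)_j=0$ for $i<j<i+n$. Since $f_{i-1}=g_{i+n-1}$, a second use of \eqref{uv} gives
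\[
(Lf)_i=\big(L(f-g)\big)_i=b_{i-1}(g_{i-1}-g_{i+n-1})=b_{i-1}(u_{i-1}v_i-u_iv_{i-1})=1\ .
\]
So $(f_1,\ldots,f_n)^T$ is the $i$th column of the symmetric matrix $\Lambda^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: integrand}}
On $\sigma^\circ$ we have $\dd a_i=\dd z_{2i-1}$, $\dd b_i=-b_i^2\,\dd z_{2i}$ and $\dd b_n=0$. Therefore
\[
\dd\Lambda=\sum_{k=1}^N\xi_k\xi_k^T\,(-1)^{k-1}\dd z_k\ ,\qquad\text{where}\quad
\xi_{2i-1}=\eee_i\ ,\quad\xi_{2i}=b_i(\eee_i-\eee_{i+1})\ .
\]
The vector $\eee_n-\eee_1$ does not occur in this sum. Let
\[
U_k=(u_1,\ldots,u_n)\,\xi_k\ ,\qquad V_k=(v_1,\ldots,v_n)\,\xi_k\ ,\qquad
K_{jk}=(1-q)\,\xi_j^T\Lambda^{-1}\xi_k\ .
\]
If $1\leq j<k\leq N$, then every index in the support of $\xi_j$ is less than or equal to every index in the support of $\xi_k$. So Lemma \ref{lem: inverse} applies to each entry of $\Lambda^{-1}$ which contributes to $K_{jk}$, and gives $K_{jk}=V_jU_k+qU_jV_k$. The symmetric matrix $K$ is thus of the kind considered in Proposition \ref{prop: product}.

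All factors in \eqref{product} other than $c$ are Wronskians. Indeed, for $1\leq i<n$ and $k\in\{2i-1,2i\}$, Equation \eqref{uv} gives
\[
U_kV_{k+1}-U_{k+1}V_k=(-1)^k\,b_i(u_iv_{i+1}-u_{i+1}v_i)=(-1)^k\ ,
\]
and, since $b_n=1$,
\[
U_NV_1-q^2U_1V_N=u_nv_1-q^2u_1v_n=q\,(u_nv_{n+1}-u_{n+1}v_n)=q\ .
\]
Hence $\cyc(K)=(-1)^{n-1}cq$. Now apply Lemma \ref{lem: trace} with $B=\Lambda^{-1}$ and $\eta_k=(-1)^{k-1}\dd z_k$. The signs in the $\eta_k$ contribute a second factor $(-1)^{n-1}$, and we obtain
\begin{equation}\label{integrandz}
\omega^{N}_\Lambda=\frac{cq}{(1-q)^N}\,\dd z_1\wedge\ldots\wedge\dd z_N
=2N\Big(\sum_{r\geq1}r^{n-1}q^r\Big)\frac{q}{1-q^2}\,\dd z_1\wedge\ldots\wedge\dd z_N\ .
\end{equation}
Theorem \ref{thm: integrand} now follows from Lemma \ref{lem: coords}. \qed

\subsection{Proof of Theorem \ref{thm: main}}
On $C_n$, replace the coordinate $s_{2n-1}$ by $\ell=s_1+s_3+\ldots+s_{2n-1}$. This substitution has Jacobian $1$. For fixed $\ell>0$, the points $(s_1,s_3,\ldots,s_{2n-3})$ and $(s_2,s_4,\ldots,s_{2n-2})$ range independently over the simplex $\{y\in\RR_{>0}^{n-1}:\sum y_i<\ell\}$, whose volume is $\ell^{n-1}/(n-1)!$. For $r\geq1$ we deduce that
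\begin{equation}\label{laplace}
\int_{C_n}e^{-r\ell}\,\dd s_1\cdots\dd s_N=\int_0^\infty\frac{\ell^{2n-2}}{(n-1)!^2}\,e^{-r\ell}\,\dd\ell=\binom{2n-2}{n-1}\frac1{r^{2n-1}}\ .
\end{equation}
Every term of the series \eqref{integrand} is positive, so we may integrate it term by term:
\[
I_{W_n}(\omega^{2n-1})=2(2n-1)\binom{2n-2}{n-1}\sum_{r\geq1}\frac{r^{n-1}}{r^{2n-1}}=n\binom{2n}{n}\zeta(n)\ .
\]
The integrand has constant sign and the result is finite, so the convergence is absolute. \qed

\subsection{Examples and the Feynman residue}
This subsection is not needed for the proof. It compares \eqref{integrandz} with known formulae. Let $\Psi=\det\Lambda$, $S=b_1\cdots b_n$ and $\mu_i=u_{i+1}/u_i$. The equation $Lu=0$ implies that
\[
\Lambda=\sum_{i=1}^n\frac{b_i}{\mu_i}\,(\eee_{i+1}-\mu_i\eee_i)(\eee_{i+1}-\mu_i\eee_i)^T\ .
\]
Since $\mu_1\cdots\mu_n=q$, taking determinants gives $\Psi=S(1-q)^2/q$. Moreover, by \eqref{zdef}, $\dd z_1\wedge\ldots\wedge\dd z_N=\pm S^{-2}\,\dd x_1\wedge\ldots\wedge\dd x_N$ on $\sigma^\circ$.

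\begin{ex}
Let $\rho=S/\Psi=q/(1-q)^2$. For $n=3,5,7$ the function $\frac{q}{1-q^2}\sum_rr^{n-1}q^r$ equals $\rho^2$, $\rho^2+12\rho^3$ and $\rho^2+60\rho^3+360\rho^4$ respectively. Up to sign, the coefficient of $\dd x_1\wedge\ldots\wedge\dd x_N$ in \eqref{integrandz} is therefore
\[
\frac{10}{\Psi^2}\ ,\qquad18\Big(\frac1{\Psi^2}+\frac{12\,S}{\Psi^3}\Big)\ ,\qquad
26\Big(\frac1{\Psi^2}+\frac{60\,S}{\Psi^3}+\frac{360\,S^2}{\Psi^4}\Big)\ .
\]
These are the three integrands listed in \cite[\S1.1]{BS24}.
\end{ex}

\begin{remark}
For any $n\geq3$, the same substitutions and \eqref{jacobian} give
\[
\frac{\dd x_1\wedge\ldots\wedge\dd x_N}{\Psi^2}=\pm\Big(\sum_{r\geq1}r^2q^r\Big)\,\dd s_1\wedge\ldots\wedge\dd s_N\ .
\]
By \eqref{laplace} we recover the classical value $\binom{2n-2}{n-1}\zeta(2n-3)$ of the Feynman residue of $W_n$. The drop in weight from $2n-3$ to $n$ in Theorem \ref{thm: main} comes from replacing $r^2$ with $r^{n-1}$.
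\end{remark}

\section{Proof of the product formula}\label{sect: proofid}

\subsection{Signed Eulerian polynomials}
For a permutation $\tau$, let $\des(\tau)$ be the number of its descents, that is, of indices $i$ with $\tau_i>\tau_{i+1}$. The following identity arose from work of Loday and is due to D\'esarm\'enien and Foata \cite{DF92}. Wachs \cite{Wac92} gave a proof by an involution. For completeness we include a proof, which combines an involution with the standard sorting argument for Eulerian polynomials \cite[\S1.4]{Sta12}.

\begin{lem}\label{lem: euler}
For $m\geq1$ and $|q|<1$,
\[
\sum_{\tau\in\Sigma_{2m}}\sgn(\tau)\,q^{\des(\tau)+1}=(1-q)^{2m+1}\sum_{r\geq1}r^mq^r\ .
\]
\end{lem}
\begin{proof}
Fix $r\geq1$. For each map $f:\{1,\ldots,2m\}\to\{1,\ldots,r\}$ there is a unique $\tau\in\Sigma_{2m}$ such that $f(\tau_1)\leq\ldots\leq f(\tau_{2m})$, with strict inequality at every descent of $\tau$. Its sign is $(-1)^{\inv(f)}$, where $\inv(f)$ is the number of pairs $i<j$ with $f(i)>f(j)$. A given $\tau$ arises from $\binom{r+2m-1-\des(\tau)}{2m}$ maps $f$, and this number is the coefficient of $q^r$ in $q^{\des(\tau)+1}/(1-q)^{2m+1}$. So it suffices to show that
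\[
\sum_f(-1)^{\inv(f)}=r^m\ .
\]
If $f(2i-1)\neq f(2i)$ for some $i$, exchange these two values for the smallest such $i$. This is an involution which changes $\inv(f)$ by $\pm1$, so all such terms cancel. There remain the $r^m$ maps with $f(2i-1)=f(2i)$ for all $i$, and for these $\inv(f)$ is a multiple of $4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: product}}
Fix $q$. Both sides of \eqref{product} are polynomials which are homogeneous of degree $2$ in each pair $(U_k,V_k)$, so we may assume that all $V_k=1$. Then
\[
K_{jk}=U_k+qU_j\qquad(j<k)\ ,
\]
and $\cyc(K)$ is a homogeneous polynomial of degree $N$ in $U_1,\ldots,U_N$.

\subsubsection{The linear factors}
Suppose that there are indices $i\neq j$ and a number $\lambda$ such that $K_{jk}=\lambda K_{ik}$ for all $k\notin\{i,j\}$. We claim that $\cyc(K)=0$. In a cycle $(\pi_1,\ldots,\pi_N)$, the entries $i$ and $j$ have the same number of neighbours outside $\{i,j\}$: one if they are adjacent, and two otherwise. Exchanging $i$ and $j$ therefore preserves the product $K_{\pi_1\pi_2}\cdots K_{\pi_N\pi_1}$. It also reverses the sign of $\pi$, which proves the claim.

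If $U_i=U_{i+1}$, the claim applies to the indices $i,i+1$ with $\lambda=1$. If $U_N=q^2U_1$, it applies to the indices $1,N$ with $\lambda=q$, because then $K_{Nk}=q^2U_1+qU_k=qK_{1k}$ for $1<k<N$. Thus $\cyc(K)$ vanishes on $N$ distinct hyperplanes. Since it is homogeneous of degree $N$,
\begin{equation}\label{factorised}
\cyc(K)=c\,(U_1-U_2)(U_2-U_3)\cdots(U_{N-1}-U_N)(U_N-q^2U_1)
\end{equation}
for some constant $c$. It remains to show that $c$ is given by \eqref{cvalue}.

\subsubsection{The constant}
We compare coefficients of $U_1U_2\cdots U_N$ in \eqref{factorised}. Write $\pi_{N+1}=\pi_1$. In any product $\prod_{k=1}^N(\alpha_kU_{\pi_k}+\beta_kU_{\pi_{k+1}})$ this coefficient is $\prod_k\alpha_k+\prod_k\beta_k$, because if one factor supplies its second term then the next factor must do so too. The right-hand side of \eqref{factorised} therefore gives $c\,(1-q^2)$, as $N$ is odd.

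Let $d(\pi)$ be the number of $k\in\{1,\ldots,N\}$ with $\pi_k>\pi_{k+1}$, and let $\bar\pi=(\pi_N,\ldots,\pi_1)$. By the same rule, the left-hand side of \eqref{factorised} gives
\[
\sum_{\pi\in\Sigma_N}\sgn(\pi)\big(q^{d(\bar\pi)}+q^{d(\pi)}\big)=2\sum_{\pi\in\Sigma_N}\sgn(\pi)\,q^{d(\pi)}\ .
\]
Here $\sgn(\bar\pi)=\sgn(\pi)$ because reversal is a product of $n-1$ transpositions and $n$ is odd. Rotating $(\pi_1,\ldots,\pi_N)$ preserves $d(\pi)$, and it preserves the sign since $N$ is odd. At the cost of a factor $N$ we may thus restrict the sum to $\pi=(\tau_1,\ldots,\tau_{N-1},N)$ with $\tau\in\Sigma_{2n-2}$, for which $\sgn(\pi)=\sgn(\tau)$ and $d(\pi)=\des(\tau)+1$. Lemma \ref{lem: euler} with $m=n-1$ yields
\[
c\,(1-q^2)=2N\sum_{\tau\in\Sigma_{2n-2}}\sgn(\tau)\,q^{\des(\tau)+1}=2N(1-q)^N\sum_{r\geq1}r^{n-1}q^r\ ,
\]
which is \eqref{cvalue}. \qed

\end{document}
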